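\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title[Irrational billiards and the Loch Ness monster]
{Irrational billiards and the Loch Ness monster: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Valdez proved that unfolding a polygon with an irrational angle produces a surface with one end and infinite genus. We give a short proof with no case distinctions. Winding around an irrational vertex pushes any path off any compact set, and this gives one end. The lift of a single commutator then gives a handle.
\end{abstract}
\maketitle

\section{Introduction}

The unfolding construction of Fox--Kershner and Katok--Zemljakov \cite{FK,KZ} turns the billiard in a polygon $P$ into a straight-line flow on a flat surface $X(P)$. When all the angles of $P$ are rational multiples of $\pi$, this surface is closed and its genus can be computed from their denominators \cite{MT}. For all other polygons there is a single topological type.

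\begin{theo}[Valdez \cite{V}]\label{teo}
Let $P$ be a non-degenerate simply connected polygon, at least one of whose interior angles is an irrational multiple of $\pi$. Then $X(P)$ has exactly one end and infinite genus. It is therefore homeomorphic to the Loch Ness monster.
\end{theo}

The proof in \cite{V} finds the number of ends by retracting onto a Cayley graph of the deck group. It has four cases, according to the rank of that group and the presence of rational angles. Handles are then built in five further cases, according to the integer relations among the angles. Our proof treats all polygons at once. It uses path lifting and the parity of intersections of closed curves in the sphere, and it needs no result on ends of groups.

The ingredients have precedents. Lifts of commutators are already used in \cite{V}. The quadrilateral formed by a path and a distant translate of it is used by Biringer, Chandran, Cremaschi, Tao, Vlamis, Wang and Whitfield \cite{B} to show that mod $n$ homology covers of infinite-type surfaces without cusps have one end. They also use the standard fact that an infinite deck group turns one handle into infinitely many. Their results concern homology covers and characteristic covers, and in general the unfolding is neither. Randecker \cite{Ra} detects genus by means of curves joining the two sides of a saddle connection. The monograph \cite{DHV} discusses Theorem~\ref{teo} and, in its second chapter, infinite coverings of finite-type surfaces; we have not compared our argument with that chapter in detail.

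Two observations account for the brevity of the proof below. First, at an irrational vertex two sides of the quadrilateral come for free, because they can be run arbitrarily close to the vertex. Second, once the surface is known to have one end, there is no need to construct a handle explicitly: it is enough to find a closed curve that crosses a properly embedded line once.

Section~\ref{gen} fixes the definitions and describes $X(P)$ as a covering. Section~\ref{proof} contains the proof of Theorem~\ref{teo}.

\section{Generalities}\label{gen}

Surfaces are connected, orientable, second countable and without boundary.

\subsection{Ends, genus and the Loch Ness monster}

A non-compact surface $X$ has \emph{one end} if each compact set $K\subset X$ lies in a compact set $K'$ whose complement is connected. A surface is \emph{planar} if its compact subsurfaces have genus zero, that is, embed in the sphere. It has \emph{infinite genus} if it cannot be cut into a planar surface along finitely many disjoint simple closed curves. By the Ker\'ekj\'art\'o--Richards classification \cite{R}, any two surfaces with one end and infinite genus are homeomorphic. Such a surface is called the \emph{Loch Ness monster}.

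\begin{definition}
A \emph{crossing pair} consists of two closed curves, not necessarily simple, that have exactly one common point, pass through it once each, and are transverse there.
\end{definition}

Two closed curves in the sphere have intersection number zero modulo $2$ \cite[Chapter 2, \S4]{GP}, so a planar surface contains no crossing pair. Hence $X$ has infinite genus as soon as the complement of every compact subset of $X$ contains a crossing pair.

\subsection{The unfolding as a covering of the sphere}

We use the definition of $X(P)$ given in \cite{V}. Let $\lambda_v\pi$ be the interior angle of $P$ at the vertex $v$, and call $v$ \emph{rational} or \emph{irrational} according to whether $\lambda_v$ is. Glue two copies of $P$ along their boundaries. The result is a sphere $S$ with two \emph{faces}. The complement $S_0\subset S$ of the vertices is flat. Let
$$
h:\pi_1(S_0)\longrightarrow \mathrm{SO}(2)
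$$
be its linear holonomy, and let $G$ be the image of $h$. A small circle around $v$, suitably oriented, has as its holonomy the rotation $g_v$ through $2\pi\lambda_v$. Thus $g_v$ has infinite order exactly when $v$ is irrational.

Let $X_0\to S_0$ be the connected covering associated with $\ker h$. Its deck group is $G$. Since $G$ is abelian, $h(\alpha)$ is defined for a loop $\alpha$ in $S_0$ with any base point, and
\begin{equation}\label{lift}
\text{the lift of $\alpha$ that starts at $x$ ends at $h(\alpha)x$,}
\end{equation}
whichever point $x$ over the base point is chosen.

Near a rational vertex $v$ the covering is a disjoint union of copies of the map $z\mapsto z^k$ of a punctured disc, where $k$ is the order of $g_v$.

\begin{definition}
The surface $X=X(P)$ is obtained from $X_0$ by filling in the centres of these punctured discs, for all rational vertices.
\end{definition}

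The action of $G$ extends to $X$, and the covering extends to a branched covering
$$
p:X\longrightarrow S\setminus\{\text{irrational vertices}\}.
$$
Each face of $S$, with its irrational vertices removed, lifts homeomorphically to $X$. We call these lifts \emph{tiles}. The tiles are connected, they cover $X$, and $G$ permutes them freely. Each point of $X$ has a neighbourhood meeting only one, two or $2k$ tiles, with $k$ as above. Consequently a compact set meets only finitely many tiles.

\begin{lemma}\label{push}
Let $v$ be an irrational vertex and let $K\subset X$ be compact. If $L\subset X$ is a tile or a compact set, then $g_v^nL$ misses $K$ for all large $n$.
\end{lemma}

\begin{proof}
If $L$ is a tile, the tiles $g_v^nL$ are pairwise distinct, so only finitely many of them meet $K$. A compact set lies in a finite union of tiles.
\end{proof}

\section{Proof of Theorem \ref{teo}}\label{proof}

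Fix an irrational vertex $v$. There are infinitely many tiles, so $X$ is not compact. We first prove that $X$ has one end, and then use this to prove that its genus is infinite.

\medskip
\noindent\textbf{The surface $X(P)$ has one end.}
Let $K\subset X$ be compact. Write $x\sim y$ when $x$ and $y$ lie in the same component of $X\setminus K$. Around each irrational vertex $w$ choose a small open round punctured disc $D_w\subset S_0$ that misses the compact set $p(K)$, and put $W_w=p^{-1}(D_w)$. Lifting the circles around $w$ in $D_w$ and applying \eqref{lift}, we get
\begin{equation}\label{wind}
x\sim g_w^nx\qquad\text{for all $x\in W_w$ and $n\in\mathbf Z$.}
\end{equation}

Take $x,y\in W_v$ and join them by a path $\gamma$ in $X$. By Lemma~\ref{push}, some translate $g_v^n\gamma$ misses $K$. Together with \eqref{wind}, this gives
$$
x\sim g_v^nx\sim g_v^ny\sim y .
$$
So $W_v$ lies in a single component $C$ of $X\setminus K$.

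Every tile is connected and meets $W_v$, because $v$ is a corner of both faces. Hence $C$ contains every tile that misses $K$. It also contains every $W_w$. Indeed, if $x\in W_w$ lies in the tile $T$, then some tile $g_w^nT$ misses $K$ by Lemma~\ref{push}, and so $x\sim g_w^nx\in C$.

The closed set $K'=X\setminus C$ is therefore contained in the union of the sets $T\setminus\bigcup_w W_w$, where $T$ runs over the finitely many tiles that meet $K$. Each of these sets is compact, being a copy of $P$ with an open neighbourhood of its irrational vertices removed. Thus $K'$ is compact, it contains $K$, and its complement $C$ is connected.

\medskip
\noindent\textbf{The surface $X(P)$ has infinite genus.}
The angles of $P$ satisfy $\sum_u(1-\lambda_u)=2$. This sum is rational, so there is an irrational vertex $w\neq v$. Each term is less than $1$, so at least three terms are positive. Hence there is a vertex $u\neq v,w$ with $0<\lambda_u<1$, and then $g_u\neq1$.

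Let $a$ be a simple open arc from $v$ to $w$ in the interior of one face, smooth and straight near its ends. Let $\alpha$ be a small circle around $v$, based at a point off $a$. It crosses $a$ exactly once. Since $S_0\setminus a$ is connected, it contains a loop $\beta$ with the same base point that runs out towards $u$, circles it once, and returns the same way. Orient these loops so that $h(\alpha)=g_v$ and $h(\beta)=g_u$. Let $\tilde\alpha$ and $\tilde\beta$ be their lifts from a common point $x$. By \eqref{lift}, the commutator $\alpha\beta\alpha^{-1}\beta^{-1}$ lifts to the closed curve
$$
c:\qquad x\xrightarrow{\ \tilde\alpha\ }g_vx
\xrightarrow{\ g_v\tilde\beta\ }g_ug_vx
\xrightarrow{\ (g_u\tilde\alpha)^{-1}\ }g_ux
\xrightarrow{\ \tilde\beta^{-1}\ }x .
$$
This curve crosses $p^{-1}(a)$ exactly twice: at a point $q$ of $\tilde\alpha$, and at the point $g_uq$ of $g_u\tilde\alpha$. These are distinct points of one fibre, because $g_u\ne1$ and $G$ acts freely on $X_0$. The lift $\ell$ of $a$ through $q$ contains only one point of that fibre. So $c$ meets $\ell$ exactly once, transversally, at $q$.

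Since $X$ has one end, $c$ lies in a compact set $K'$ with connected complement. Both ends of $\ell$ leave $K'$, because their projections tend to $v$ and $w$, which are not in the compact set $p(K')$. Take a segment of $\ell$ through $q$ with endpoints outside $K'$, and join these endpoints by a path in $X\setminus K'$. This gives a closed curve $c'$, and $c,c'$ is a crossing pair.

By Lemma~\ref{push}, a power of $g_v$ moves this pair off any given compact set. Hence $X$ has infinite genus, and Theorem~\ref{teo} is proved. \qed

\medskip
\noindent\emph{Remark.}
The same proof applies to a polygon with polygonal holes, provided that it has an irrational angle. The double $S$ then has positive genus. The faces still lift to tiles, because their linear holonomy is trivial, and the arc $a$ still does not separate $S_0$. The sum $\sum(1-\lambda_u)$ equals $2$ along the outer boundary and $-2$ along each hole, which again provides the vertices $w$ and $u$.

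\end{document}
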